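\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\rot}{\mathsf{r}}
\newcommand{\tw}{\mathsf{t}}
\newcommand{\RP}{\mathbb{RP}^3}

\begin{document}

\title[The $Q$-polynomial of quasi-alternating links]
{On the degree of the $Q$-polynomial of quasi-alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The inequality $\deg Q_L<\det(L)$ for quasi-alternating links, and its refinement $\deg_zF_L\le\det(L)-3$, were derived from an estimate for the degree in terms of the two smoothings of a crossing. We show by an example that this estimate is false, and we prove that it holds at every crossing of an arborescent diagram. For quasi-alternating links that can be resolved at crossings where the estimate holds, we improve the bound to $\det(L)-4$ and list all the exceptions. With no such hypothesis, we classify the quasi-alternating links of determinant at most $10$. In that range this gives the improved bound, and it shows that the crossing number is at most the determinant.
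\end{abstract}

\maketitle

\section{Introduction}

Ozsv\'ath and Szab\'o \cite{OS1} defined quasi-alternating links in their study of branched double covers. The class contains all non-split alternating links, and it is built up as follows.

\begin{defn}
The unknot is quasi-alternating. A link $L$ is quasi-alternating if it has a diagram with a crossing whose smoothings $L_0$ and $L_\infty$ are quasi-alternating and satisfy $\det(L)=\det(L_0)+\det(L_\infty)$. We then say that $L$ is quasi-alternating at that crossing.
\end{defn}

Let $Q_L$ be the Brandt--Lickorish--Millett polynomial, $F_L(a,z)$ the Kauffman polynomial and $c(L)$ the crossing number. The following statements about a quasi-alternating link $L$ appear in the literature.
\begin{enumerate}
\item $\deg Q_L<\det(L)$ (Qazaqzeh and Chbili \cite[Theorem 1.2]{QC}).
\item $\deg Q_L\le\det(L)-2$ unless $L$ is a torus link $T(2,n)$. Moreover $\deg_zF_L\le\det(L)-3$ unless $L$ is $T(2,n)$, the figure-eight knot or the sum of two Hopf links (Teragaito \cite{T1,T2}).
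\item If $\det(L)\le7$, then $L$ is a connected sum of two-bridge links (Lidman and Sivek \cite{LS}, after Greene \cite{G} and Teragaito \cite{T2}).
\item Conjecturally $c(L)\le\det(L)$ (Qazaqzeh, Qublan and Jaradat \cite{QQJ}). This would imply (1), and also Greene's conjecture \cite{G} that each determinant occurs only finitely often.
\end{enumerate}

Throughout, $f(L)$ stands for either $\deg Q_L$ or $\deg_zF_L$, the choice being fixed. Statements (1) and (2) are obtained by induction on the determinant from the inequality
\begin{equation}\label{reg}
f(L)\le\max\{f(L_0),f(L_\infty)\}+1,
\end{equation}
which is asserted for every crossing in \cite[Lemma 2.2]{QC}. The argument given there is an induction on the number of crossing changes that unlink a diagram. It needs the change of the prescribed crossing to lower this number, and that may fail. Our first result is that the inequality itself may fail.

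\begin{thm}\label{false}
There is a link diagram with a crossing at which $f(L)=10$, $f(L_0)\le8$ and $f(L_\infty)=3$, for both choices of $f$.
\end{thm}

Call a crossing \emph{regular} if \eqref{reg} holds there. The \emph{regularly quasi-alternating} links form the smallest class that contains the non-split alternating links, and that contains $L$ whenever $L$ is quasi-alternating at a regular crossing with both smoothings in the class. The inductions behind (1) and (2) are valid for this class. We sharpen their conclusion and determine all the extremal links.

\begin{thm}\label{main}
Let $L$ be regularly quasi-alternating. Then
\[
f(L)\le\det(L)-4,
\]
unless $L$ is, up to mirror image, one of the following:
\begin{enumerate}
\item a torus link $T(2,n)$ with $n\ge1$, for which $f=\det-1$;
\item the figure-eight knot or the sum of two Hopf links, for which $f=\det-2$;
\item a pretzel link $P(2,-3,k)$ with $k\ge0$, for which $f=\det-3$.
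\end{enumerate}
\end{thm}

The bound is attained by the Whitehead link and by the knot $6_1$. Every crossing of an arborescent diagram is regular (Proposition \ref{arb}), so the theorem applies whenever quasi-alternateness is established by resolving such diagrams. For small determinants no hypothesis is needed.

\begin{thm}\label{small}
Up to mirror image, a quasi-alternating link $L$ with $\det(L)\le10$ is a connected sum of two-bridge links or is $P(2,-3,k)$ with $k\in\{2,3,4\}$. In particular $c(L)\le\det(L)$, and the conclusion of Theorem \ref{main} holds for $L$.
\end{thm}

This extends (3), and it covers the range of determinants in the tables of \cite{QC}. We stress what is not proved. We could neither prove nor disprove the conjecture in (4), and we could not remove the regularity hypothesis from Theorem \ref{main}. The crossing in Theorem \ref{false} is not a quasi-alternating one, so (1) and (2) may well be true. As far as we know, however, they are now open for general quasi-alternating links of determinant at least $11$.

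The passage to branched double covers follows \cite{G,T1,LS}. Correction terms of surgeries on homologically essential knots were used for closely related questions in \cite{LMV,WY}.

\section{Proof and Applications}

The polynomial $\Lambda(a,z)$ is the regular isotopy invariant of diagrams that equals $1$ on the round circle, is multiplied by $a$ when a positive curl is added, and satisfies
\[
\Lambda_{L_+}+\Lambda_{L_-}=z(\Lambda_{L_0}+\Lambda_{L_\infty}).
\]
It agrees with $F$ up to a power of $a$, and $Q(x)=\Lambda(1,x)$. The degree $f$ is additive under connected sum. For a nontrivial link $f\le c-1$, with equality if the link is prime, non-split and alternating \cite{BLM,Ki,Th}. In particular $f(T(2,n))=n-1$ for $n\ge1$.

The link $P(2,-3,k)$ has determinant $k+6$ for $k\ge0$. For $k=0$ it is $T(2,2)\#3_1$, and for $k=1$ it is $5_2$. The skein relation in the third column, where one smoothing is the unknot, now gives $f(P(2,-3,k))=k+3$ by induction.

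Put $z=\lambda+\lambda^{-1}$ and expand everything in decreasing powers of $\lambda$. Degrees in $z$ and in $\lambda$ agree. We write $x\approx y$ if $x$ and $y$ have the same leading term. Set
\[
b=a+a^{-1},\qquad \delta=b/z-1,\qquad h=bz-\delta,
\]
so that $\delta$ and $h$ are the values of $\Lambda$ on the two-component unlink and on the Hopf link.

Two-string tangles are multiplied by stacking and closed up like braids. Their skein algebra has as a basis the identity $1$, the positive crossing $\sigma$ and the cup-cap $e$, with
\[
\sigma+\sigma^{-1}=z(1+e),\qquad \sigma e=a^{-1}e,\qquad e^2=\delta e .
\]
It is commutative and has three characters $u,v,w$. They send $(\sigma,e)$ to $(\lambda,0)$, $(\lambda^{-1},0)$ and $(a^{-1},\delta)$ respectively.

\begin{proof}[\textbf{Proof of Theorem \ref{false}}]
By \cite{BW}, the Birman--Wenzl algebra on three strings over $\mathbb Q(a,\lambda)$ is a sum of four matrix algebras. The corresponding representations $\pi_+,\pi_-,\pi_2,\pi_3$ restrict on the first two strings to $u$, $v$, $u\oplus v$ and $u\oplus v\oplus w$.

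The full twist $\Delta^2=(\sigma_1\sigma_2)^3$ is central, so it acts by a scalar in each of them. In $\pi_\pm$ the scalar is $\lambda^{\pm6}$. In $\pi_3$ it is an element $s$ with $s^3=a^{-6}$, as one sees by taking determinants. In $\pi_2$ its square is $1$, and we claim that it is $-1$. Otherwise $\pi_2(\sigma_1\sigma_2\sigma_1)$ would be an involution of determinant one, hence a scalar. This would force $\pi_2(\sigma_1)=\pi_2(\sigma_2)$, contrary to irreducibility. It also follows that the traces of $(\sigma_1\sigma_2)^{\pm1}$ in $\pi_2$ and $\pi_3$ do not depend on $\lambda$.

For a three-string tangle $B$, let $\Theta(B)$ be the value of $\Lambda$ on the closure of $B$ together with the braid axis. This is a trace on the algebra, so
\[
\Theta=c_+\pi_++c_-\pi_-+c_2\tr\pi_2+c_3\tr\pi_3
\]
for some scalars $c_\pm,c_2,c_3$. From $\Theta(e_1)=\delta h$ we get $c_3=h$. The identity braid gives a sum of three Hopf links, so
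\[
c_++c_-+2c_2+3h=h^3\approx b^3\lambda^3 .
\]
The braids $(\sigma_1\sigma_2)^{\pm1}$ give $(2,\pm6)$-torus links in which one component has writhe $\pm2$. Hence
\[
c_+\lambda^{\pm2}+c_-\lambda^{\mp2}+c_2\tr\pi_2\big((\sigma_1\sigma_2)^{\pm1}\big)+O(\lambda)\approx a^{\pm2}b\lambda^5 .
\]
Eliminating $c_2$ from these three equations gives $c_\pm\approx a^{\pm2}b\lambda^3$. Then $2c_2\approx b(b^2-a^2-a^{-2})\lambda^3$, that is, $c_2\approx b\lambda^3$. For a tangle $S$ on the first two strings we therefore have
\[
\Theta(\Delta^2S)=Xu(S)+X'v(S)+sh\,w(S),
\]
where
\[
X=c_+\lambda^6-c_2+sh\approx a^2b\lambda^9,\qquad X'=c_-\lambda^{-6}-c_2+sh\approx-b\lambda^3 .
\]

Let $C$ be the product of the two clasps obtained by rotating $\sigma^2$ and $\sigma^{-2}$ through a right angle. By the skein relation,
\[
C=\big(z(\sigma^{-1}+a^{-1})-e\big)\big(z(\sigma+a)-e\big).
\]
So $u(C)\approx a^{-1}\lambda^3$, $v(C)\approx a\lambda^3$ and $w(C)=h^2$. Thus $\Theta(\Delta^2\sigma_1^{-n}C)$ is the sum of three series with leading terms
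\[
ab\lambda^{12-n},\qquad -ab\lambda^{6+n},\qquad sa^nb^3\lambda^3 .
\]

Let $L$ be the link with $n=4$, and choose a crossing of $\sigma_1^{-4}$. The leading term for $L$ is $-ab\lambda^{10}$. One smoothing is the link with $n=3$. There the two terms of degree $9$ cancel, so its degree is at most $8$. The other smoothing has polynomial $sa^3\delta h^3$, of degree $3$. The leading coefficients for $L$ and for this last link do not vanish at $a=1$, so the same conclusions hold for $Q$.
\end{proof}

The cancellation above comes from leading terms of opposite signs. We next show that this cannot happen for arborescent tangles, that is, tangles built from $\sigma^{\pm1}$ by products and rotations. The complement of any crossing in an arborescent diagram is such a tangle.

\begin{prop}\label{arb}
A crossing whose complementary tangle is arborescent is regular, for both choices of $f$.
\end{prop}

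\begin{proof}
It suffices to prove \eqref{reg} for the degree of $\Lambda$ at each fixed real $a>0$. The value $a=1$ gives $Q$, and a generic value gives $F$. Call a series positive if its leading coefficient is positive.

Let $\tw$ be multiplication by $\sigma$. Let $\rot$ be the rotation through a right angle, which exchanges $1$ with $e$ and $\sigma$ with $\sigma^{-1}$. Write $u,v,w$ for the characters of a tangle $S$, and $u',v',w'$ for those of $\rot S$. If $S=x_0+x_1e+x_2(\sigma-\sigma^{-1})$, then
\[
u=x_0+x_2(\lambda-\lambda^{-1}),\quad v=x_0-x_2(\lambda-\lambda^{-1}),\quad w=x_0+x_1\delta+x_2(a^{-1}-a),
\]
and $\rot$ sends $(x_0,x_1,x_2)$ to $(x_1,x_0,-x_2)$. It follows that
\begin{equation}\label{rotate}
u'=v+a^{-1}\lambda^{-1}u-w,\quad v'=u+a\lambda^{-1}v-w,\quad w'=b\lambda^{-1}(u+v)-w,
\end{equation}
where each coefficient is given up to a factor $1+O(\lambda^{-1})$.

The closures of $S$ and $Se$ have polynomials $w'$ and $w$. By \eqref{rotate}, the closure of $S\sigma^{\pm1}$ has degree at most $\max\{\deg u,\deg v,\deg w\}$. If $uv\ge0$, the last formula in \eqref{rotate} also gives
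\[
\max\{\deg u,\deg v\}\le\max\{\deg w,\deg w'\}+1 .
\]
So it is enough to prove that $uv\ge0$ for every arborescent $S$.

Put $m(S)=\deg u+\deg v-2\deg w$. Call $S$ \emph{good} if $uv>0$ and $m(S)\ge1$. Both conditions are unchanged by $\tw$ and by nonzero scalars. Consider the further condition
\[
(*)\qquad uv>0\quad\text{and}\quad \deg w<\max\{\deg v,\deg u-1\},
\]
stated for $\deg u\ge\deg v$; in the other case exchange $u$ and $v$. If $(*)$ holds, then \eqref{rotate} shows that $u'$ and $v'$ have the sign of $u$, and that
\[
\deg v'=\deg u,\qquad \deg u-1\le\deg u'\le\deg u,\qquad \deg w'\le\deg u-1 .
\]
Hence $\rot S$ is good. For $|n|\ge2$ the first two characters of $\tw^n\rot S$ differ in degree by at least $3$. Together with $m\ge1$, this shows that $\tw^n\rot S$ satisfies $(*)$ again.

One checks on the basis that $\rot^2=1$ and $\rot\tw\rot=a^{-1}\tw^{-1}\rot\tw^{-1}$. So, up to a scalar, every word in $\rot$ and $\tw^{\pm1}$ can be written as $\tw^{n_k}\rot\cdots\rot\tw^{n_0}$ with $|n_i|\ge2$ for $0<i<k$. Such a word sends $S$ to a good element if $k\ge1$ and $\tw^{n_0}S$ satisfies $(*)$.

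Let $\mathcal G$ be the set of elements all of whose images under words are good or are multiples of $e$ or of some $\sigma^n$. It is closed under $\rot$, $\tw^{\pm1}$ and scalars. It contains $1$. Indeed $\sigma^{n_0}$ satisfies $(*)$ for $|n_0|\ge2$, while for $|n_0|\le1$ and $k\ge1$ the image is a multiple of $e$ or is given by a word with smaller $k$.

Finally, $\mathcal G$ is closed under products. This is clear if one factor is a multiple of $e$ or of $\sigma^n$. Otherwise both factors are good, so the product has $uv>0$ and $m\ge2$. Then all its twists are good and satisfy $(*)$. Thus $\mathcal G$ contains every arborescent tangle, and its elements have $uv\ge0$.
\end{proof}

We now pass to branched double covers. Let $L$ be quasi-alternating at a crossing, and put $p=\det(L_0)$ and $q=\det(L_\infty)$. The covers $Y,Y_0,Y_\infty$ of the three links are $L$-spaces \cite{OS1}. They are the fillings of one manifold $M$ along slopes $\alpha+\beta$, $\alpha$ and $\beta$, where $\alpha$ and $\beta$ are at distance one. Let $K\subset Y_\infty$ be the core of the filling. Then $\alpha$ is a framing of $K$, whose value relative to the rational longitude is $\pm p/q$. Replacing $L$ by its mirror image if necessary, \emph{we always assume that this value is $r=p/q>0$.}

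We orient $L(p,1)$ as $p$-surgery on the unknot. Its correction terms are
\[
\varphi_p(i)=\frac{(p-2i)^2}{4p}-\frac14\qquad(0\le i\le p,\ i\in\mathbb Z/p).
\]
If $q=1$ and $K$ is the right-handed trefoil $T_{2,3}$, then $L$ is $P(2,-3,p-5)$ up to mirror image. This is because the trefoil has a unique strong inversion \cite{Sa}; see also \cite{T1,LS}.

We recall the mapping cone formula \cite[Theorem 6.1]{OS3}, with the absolute gradings of \cite[Section 1.1]{HL}. A relative Spin$^c$ structure $\xi$ on $M$ determines structures $\fs$ on $Y_0$ and $\ft$ on $Y_\infty$, and it has an Alexander grading $A=A(\xi)\in\mathbb Q$. Put $\ft'=\ft+PD[K]$. The structures $\xi+j$, $j\in\mathbb Z$, obtained by adding multiples of the meridian of $K$, are exactly those over $\ft$, and $A(\xi+j)=A+j$. The gradings of the structures over $\fs$ form a coset of $r\mathbb Z$.

The group $HF^+(Y_0,\fs)$ is the homology of the cone of a map $D$. This map goes from the sum of the complexes $\mathbb A^+_\xi$ over $\fs$ to a sum of complexes $CF^+(Y_\infty,\ft)$. On the tower of $H_*(\mathbb A^+_\xi)$ its two components are $U^{V_\xi}$ and $U^{H_\xi}$, where $V_\xi,H_\xi\ge0$ are integers with
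\begin{equation}\label{VH}
V_\xi-1\le V_{\xi+1}\le V_\xi,\qquad H_\xi-V_\xi=A-A_\ft,\qquad A_\ft:=\tfrac12\big(d(\ft)-d(\ft')\big).
\end{equation}
Here $d(\ft)=d(Y_\infty,\ft)$. The bottom of that tower lies in grading
\begin{equation}\label{g}
\begin{aligned}
g(\xi)&=d(\ft)-2V_\xi+\frac{(2A-r)^2}{4r}-\frac14\\
&=\frac{d(\ft)+d(\ft')}2+\frac{A^2}r+\frac{r-1}4-V_\xi-H_\xi .
\end{aligned}
\end{equation}
Call $\xi$ \emph{deep} if $V_\xi>0$ and $H_\xi>0$. The next lemma collects standard consequences.

\begin{lemm}\label{cone}
\begin{enumerate}
\item The correction term $d(Y_0,\fs)$ is the minimum of $g(\xi)$ for $\xi$ over $\fs$, and it is congruent to each such $g(\xi)$ modulo $2$.
\item At most one $\xi$ over $\fs$ is deep, and such a $\xi$ has $g(\xi)=d(Y_0,\fs)$.
\item The rank of $\widehat{HFK}(K,\xi)$ is $|V_{\xi-1}-2V_\xi+V_{\xi+1}|\le1$.
\end{enumerate}
\end{lemm}

\begin{proof}
Since $r>0$ and $Y_\infty$ is an $L$-space, $D_*$ is already onto when restricted to the towers. So $HF^+(Y_0,\fs)=\ker D_*$, and this kernel maps onto the reduced part of each $H_*(\mathbb A^+_\xi)$. The kernel is a single tower, so these reduced parts vanish. A nonzero element of the kernel in large degree has a nonzero component in every tower of the truncated cone. Applying powers of $U$ gives (1).

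If $\xi$ is deep, the bottom element of its tower lies in $\ker D_*\cap\ker U$, which has dimension one. This gives (2). Since each $H_*(\mathbb A^+_\xi)$ is a single tower, the knot complex over each $\ft$ is a staircase \cite[Section 3]{OS2}, \cite[Section 3]{RR}. This gives (3).
\end{proof}

For $q=1$, part (1) is the familiar formula
\begin{equation}\label{S3}
d(S^3_p(K),\pm i)=\varphi_p(i)-2V_i\qquad(0\le i\le p/2).
\end{equation}
By part (3), $V_i>0$ exactly when $i$ is less than the genus of $K$.

\begin{lemm}\label{second}
\begin{enumerate}
\item $\max d(Y_0)\le\max d(Y_\infty)+(r-1)/4$.
\item There is a class $\kappa\in H^2(Y_0)$ such that, for every $\fs$,
\[
d(Y_0,\fs+\kappa)-2d(Y_0,\fs)+d(Y_0,\fs-\kappa)=2q/p-2j
\]
for some integer $j\ge-1$.
\end{enumerate}
\end{lemm}

\begin{proof}
For (1), choose $\xi$ over $\fs$ with $0\le A\le r$ and use \eqref{g}. For (2), let $\kappa$ be dual to the meridian of $K$, and choose $\xi$ with $g(\xi)=d(Y_0,\fs)$. By Lemma \ref{cone}(1), the left side is at most
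\[
g(\xi+1)-2g(\xi)+g(\xi-1)=2/r-2(V_{\xi+1}-2V_\xi+V_{\xi-1}),
\]
and it is congruent to this number modulo $2$. The bracket is at least $-1$ by \eqref{VH}.
\end{proof}

The following two lemmas control the links that can be built from the two infinite families of Theorem \ref{main}.

\begin{lemm}\label{torus}
If $L_0=T(2,\pm p)$ with $p\ge8$, and $q\le3$, then $q=1$ and $L=T(2,\pm(p+1))$.
\end{lemm}

\begin{proof}
Suppose first that $Y_0=-L(p,1)$. Write $\kappa=\pm k$ with $0\le k\le p/2$, and apply Lemma \ref{second}(2) at $\fs=0$. The left side is $2(k-k^2/p)$, so
\[
j=(q+k^2)/p-k .
\]
If $k\le1$, the integrality of $j$ gives $q\ge p-1$. If $k\ge2$, the bound $j\ge-1$ gives $q\ge k(p-k)-p\ge p-4$. Both contradict $q\le3$.

Hence $Y_0=L(p,1)$. The manifold $Y_\infty$ is $S^3$, $\RP$ or $\pm L(3,1)$ \cite{G}, so its correction terms are at most $1/2$. If $q\ge2$, Lemma \ref{second}(1) gives $p-1\le2+(p/2-1)$, which is false. So $q=1$ and $S^3_p(K)=L(p,1)$. By \cite{KMOS}, $K$ is the unknot. Then $Y=L(p+1,1)$, and $L$ is a torus link by \cite{HR}.
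\end{proof}

\begin{lemm}\label{pretzel}
If $L_0$ is $P(2,-3,p-6)$ or its mirror image, with $p\ge10$, and $q=1$, then $L$ is $P(2,-3,p-5)$ or its mirror image, or a two-bridge knot of determinant $11$.
\end{lemm}

\begin{proof}
We have $S^3_p(K)=Y_0=\pm S^3_p(T_{2,3})$. If the sign is positive, then $K=T_{2,3}$ by \cite{OS4}, and $L$ is the pretzel link.

Suppose that the sign is negative. Then $d(Y_0,i)=-\varphi_p(i)$ for $i\ne0$, and $d(Y_0,0)=2-\varphi_p(0)$. Write $\kappa=\pm k$ with $0\le k\le p/2$. As in the previous proof, $p$ divides $k^2+1$, so $k\ge3$. Lemma \ref{second}(2) at $\fs=1$ gives $j=(k^2+1)/p-(k-1)$. Thus $k^2+1\ge(k-2)p$. Since $p\ge\max\{10,2k\}$, this forces $k=3$ and $p=10$.

The correction terms of $Y_0$ now take the values $\frac14,-\frac{13}{20},-\frac{27}{20},\frac3{20},-\frac3{20},-\frac14$, which are distinct modulo $2$. Comparison with \eqref{S3} gives $V_0=V_1=V_2=1$ and $V_3=0$. So $K$ has genus $3$, it is fibered \cite{N1}, and
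\[
\Delta_K=t^3-t^2+1-t^{-2}+t^{-3}.
\]
This is the Alexander polynomial of the torus knot $T_{3,4}$, and its roots are roots of unity. The manifold $Y_0$ is Seifert fibered over $S^2(2,3,4)$, so its fundamental group is finite. We claim that $K=T_{3,4}$. Granting this, $Y=S^3_{11}(T_{3,4})$ is a lens space \cite{Mo}, and $L$ is two-bridge \cite{HR}.

A satellite knot with a finite integral surgery is an $(m,n)$-cable of a torus knot, and the slope differs from $mn$ by at most one \cite{BH}. In genus $3$ we would have $|mn|\le6$. So $K$ is not a satellite.

Suppose that $K$ is hyperbolic. We argue with its pseudo-Anosov monodromy $\psi$, in the manner of \cite{FRW,N3}; see also \cite{Guo}. Since $\widehat{HFK}(K,2)$ has rank one, $\psi$ has no interior fixed point \cite{GS,N2}.

Let $n$ be the number of prongs at the boundary of the fiber. The degeneracy locus of the suspension flow is $n$ times the meridian plus $l$ times the longitude, for some integer $l$. Here $l\ne0$, because the monodromy of an $L$-space knot is right-veering \cite{He1,HKM}. A filling whose slope meets this locus at least twice contains an essential lamination, and so has infinite fundamental group \cite{GO}. Applying this to $S^3$ and to $Y_0$ gives $|l|=1$ and $|n-10l|\le1$. Hence $n\ge9$.

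By the Euler--Poincar\'e formula, the numbers of prongs at the interior singularities, each diminished by $2$, add up to $10-n$. If $n=9$, there is exactly one interior singularity. It is a fixed point, which is impossible. So $n=10$ and there is no interior singularity. The obstruction to orienting the invariant foliation is then a $\psi$-invariant class in the first cohomology of the fiber with $\mathbb Z/2$ coefficients. This class vanishes because $\Delta_K(1)$ is odd. The dilatation of $\psi$ is therefore, up to sign, a root of $\Delta_K$, which is again impossible.

So $K$ is a torus knot, and $\Delta_K$ shows that it is $T_{3,4}$.
\end{proof}

Theorem \ref{small} is proved in the appendix, independently of Theorem \ref{main}. Table \ref{tab} shows the links it yields, other than the $T(2,n)$. Each degree in the table follows from the facts recalled at the start of this section.

\begin{table}[h]
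\centering
\begin{tabular}{|c|c|c||c|c|c|}
\hline
Link & Det. & Deg. & Link & Det. & Deg.\\
\hline
$T(2,2)\#T(2,2)$ & 4 & 2 & $P(2,-3,3)$ & 9 & 6\\ \hline
$4_1$ & 5 & 3 & $6_1$ & 9 & 5\\ \hline
$T(2,2)\#3_1$ & 6 & 3 & $3_1\#3_1$ & 9 & 4\\ \hline
$5_2$ & 7 & 4 & $P(2,-3,4)$ & 10 & 7\\ \hline
$P(2,-3,2)$ & 8 & 5 & $6^2_2$ & 10 & 5\\ \hline
Whitehead link & 8 & 4 & $T(2,2)\#T(2,5)$ & 10 & 5\\ \hline
$T(2,2)\#T(2,4)$ & 8 & 4 & $T(2,2)\#4_1$ & 10 & 4\\ \hline
$T(2,2)\#T(2,2)\#T(2,2)$ & 8 & 3 & & & \\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{The quasi-alternating links of determinant at most $10$ other than $T(2,n)$, up to mirroring the summands and the choice of components in a sum.}\label{tab}
\end{table}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Put $\varepsilon(L)=\det(L)-f(L)$. We use induction on the determinant. The case $\det(L)\le10$ is read off from Table \ref{tab}, so assume that $\det(L)\ge11$.

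Suppose that $L$ is alternating and is not $T(2,n)$. By \cite{Cr}, a non-split alternating link satisfies $\det\ge c$. It satisfies $\det\ge2c-3$ if it is prime and is not $T(2,n)$. So if $L$ is prime, then $f(L)\le(\det(L)+1)/2$. If $L$ is a sum of two links with determinants $p_1,p_2\ge2$, then $f(L)\le p_1+p_2-2\le\det(L)/2$. In both cases $\varepsilon(L)\ge4$.

Suppose that $L$ is not alternating. Then it is quasi-alternating at a regular crossing, and both smoothings are regularly quasi-alternating. Label them so that $f(L_0)\ge f(L_\infty)$. Inequality \eqref{reg} becomes
\[
\varepsilon(L)\ge\varepsilon(L_0)+q-1 .
\]
Assume that $\varepsilon(L)\le3$. By induction $\varepsilon(L_0)\ge1$, so $q\le3$ and $p\ge8$. Also $\varepsilon(L_0)\le4-q$. By induction again, either $L_0=T(2,\pm p)$, or else $q=1$, $p\ge10$ and $L_0$ is $P(2,-3,p-6)$ up to mirror image. By Lemmas \ref{torus} and \ref{pretzel}, $L$ is alternating or is $P(2,-3,p-5)$ up to mirror image. Only the second possibility remains, and it is one of the listed exceptions.
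\end{proof}

\begin{coro}
A link with $\det(L)\le10$ and $\deg Q_L\ge\det(L)$ is not quasi-alternating. Up to mirror image, $8_{20}=P(2,-3,3)$ is the only non-alternating quasi-alternating knot of determinant less than $11$.
\end{coro}

\begin{proof}
Both statements follow from Theorem \ref{small} and Table \ref{tab}.
\end{proof}

The first statement confirms the criterion used for the tables of \cite{QC}, in which all determinants are at most $9$. We end this section with two questions.

\begin{ques}
Is a crossing regular whenever both of its smoothings are quasi-alternating?
\end{ques}

A positive answer would extend Theorem \ref{main} to all quasi-alternating links.

\begin{ques}
Is every quasi-alternating knot of determinant $11$ either two-bridge or $P(2,-3,5)$, up to mirror image?
\end{ques}

\section{Appendix: Proof of Theorem \ref{small}}

We keep the notation of Section 2, and we label the smoothings so that $p\ge q$. We show by induction on $p+q\le10$ that one of the following holds:
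\begin{itemize}
\item $Y$ is a connected sum of lens spaces;
\item $q=1$, $p\ge7$ and $K=T_{2,3}$.
\end{itemize}
In the first case $L$ is a connected sum of two-bridge links \cite{HR,KT}. In the second it is $P(2,-3,p-5)$, which has a diagram with $p$ crossings. The theorem then follows from Table \ref{tab}. By \cite{LS} we may assume that $8\le p+q\le10$.

By induction, $Y_\infty$ is a sum of lens spaces, and $Y_0$ is either such a sum or $\pm S^3_p(T_{2,3})$ with $p=8$ or $9$. The correction terms of these manifolds are given by \eqref{S3}, by additivity and by the recursion for lens spaces \cite{OS0}. Inspection yields the following facts.
\begin{enumerate}
\item[(a)] In order $n\le9$, every correction term has absolute value at most $(n-1)/4$.
\item[(b)] In order at most $8$, a correction term $\le-1$ occurs only for $-L(n,1)$ with $5\le n\le8$, where it is $-(n-1)/4$, and for $-L(4,1)\#\RP$, where it is $-1$. Each of these manifolds has exactly one such term.
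\item[(c)] In order $9$, a manifold has at most one correction term below $-10/9$.
\end{enumerate}

Let $A_{\max}$ be the top Alexander grading of $\widehat{HFK}(K)$, and let $m$ be the order of $K$ in $H_1(Y_\infty)$. A closed summand of $M$ is a summand of $Y_\infty$, and it multiplies the rank in every Alexander grading by its order. So the detection of the rational genus and of fiberedness \cite[Section 2]{NW} takes the following form.

\begin{prop}\label{detect}
If $A_{\max}<1/2$, then $M$ is the connected sum of a solid torus and a summand of $Y_\infty$. If the group in grading $A_{\max}$ has rank one, then $M$ is irreducible and fibers over the circle, with fiber of Euler characteristic $-m(2A_{\max}-1)$.
\end{prop}

\begin{lemm}\label{seifert}
Suppose that $M$ is Seifert fibered over the disc with two singular fibers of orders $m_1$ and $m_2$, where $m_1m_2\ne p-q$. If $Y_0$ and $Y_\infty$ are sums of lens spaces, then so is $Y$.
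\end{lemm}

\begin{proof}
A filling of $M$ that is a rational homology sphere is a sum of lens spaces exactly when its slope has distance at most one from the fiber slope. If $\alpha$ or $\beta$ is the fiber slope, then $\alpha+\beta$ is at distance one from it. Otherwise the fiber slope is $\alpha\pm\beta$. Filling along the fiber gives homology of order $m_1m_2$, while filling along $\alpha-\beta$ gives order $p-q$. So the fiber slope is $\alpha+\beta$.
\end{proof}

We now treat three cases.

\medskip\noindent\textbf{Case 1: $q=1$.} Suppose that $p\in\{7,8\}$ and that $K$ has genus at least $2$. Then \eqref{S3} gives two correction terms at most $\varphi_p(1)-2<-1$, contrary to (b). Suppose that $p=9$ and that $K$ has genus at least $3$. Then \eqref{S3} gives two correction terms at most $\varphi_9(2)-2=-14/9$, contrary to (c).

The $L$-space knots of genus at most $2$ are the unknot, $T_{2,3}$ and $T_{2,5}$ \cite{Gh,FRW}. The last can occur only for $p=9$, and $S^3_{10}(T_{2,5})$ is a sum of lens spaces \cite{Mo}. This settles Case 1.

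\medskip
From now on $2\le q\le5$. The framing $r$ is congruent modulo $1$ to the self-linking of $K$, up to sign. So $K$ is null-homologous if $q\in\{2,3,5\}$ divides $p$. This is always so when $q=5$, since then $p=5$.

\medskip\noindent\textbf{Case 2: $q\ge2$ and no $\xi$ is deep.} By \eqref{VH}, $V_\xi=\max\{A_\ft-A,0\}$. By Lemma \ref{cone}(3), $\widehat{HFK}(K)$ has one generator for each $\ft$, in grading $A_\ft$. For $q=5$ all the $A_\ft$ vanish. For $q\le4$, any two correction terms of $Y_\infty$ differ by at most $1$. Hence $A_{\max}\le1/2$.

If $A_{\max}<1/2$, then $Y$ is a sum of lens spaces by Proposition \ref{detect}. If $A_{\max}=1/2$, then $q=4$. Moreover $A_\ft=1/2$ only for the unique $\ft$ with the largest correction term. So $M$ fibers over the circle with annulus fiber. It is then the twisted $I$-bundle over the Klein bottle, which is Seifert fibered over the disc with $m_1=m_2=2$. Also $p\le6$, so $Y_0$ is a sum of lens spaces and $p-q\le2$. Lemma \ref{seifert} applies.

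\medskip\noindent\textbf{Case 3: $q\ge2$ and some $\xi$ is deep.} By \eqref{VH}, among the structures over a given $\ft$ the number $\min\{V_\xi,H_\xi\}$ is nondecreasing up to the element $\xi_\ft$ of grading $A_\ft$, and nonincreasing afterwards. So some $\xi_\ft$ is deep. By Lemma \ref{cone}(2), $Y_0$ then has the correction term $u_\ft-2V_{\xi_\ft}$, where
\[
u_\ft=\frac{d(\ft)+d(\ft')}2+\frac{A_\ft^2}r+\frac{r-1}4 .
\]
Since $|A_\ft|\le r$, we have
\[
u_\ft\le\max d(Y_\infty)+\frac{r-1}4\le\frac{q+r-2}4\le1 .
\]
So this correction term is one of those listed in (b). In particular $V_{\xi_\ft}=1$, and $Y_0$ is a sum of lens spaces. By (a) we also get $p+q+r\ge11$. This excludes $(p,q)=(4,4)$, $(5,3)$ and $(5,4)$. We examine three more pairs.
\begin{itemize}
\item For $(6,4)$, the self-linking of $K$ is $1/2$, which forces $Y_\infty=\RP\#\RP$. Then $u_\ft-2\le\frac12+\frac18-2<-\frac54$, contrary to (a).
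\item For $(7,2)$, the knot $K$ is essential in $\RP$, and $u_\ft=9/14$. Then $u_\ft-2\ne-3/2$, contrary to (b).
\item For $(7,3)$, the knot $K$ is essential in $\pm L(3,1)$. Then $u_\ft$ is $23/42$ or $3/14$ if $A_\ft=\pm1/3$, and it is $1/6$ or $1/2$ if $A_\ft=0$. By (b), $u_\ft=1/2$, $A_\ft=0$ and $Y_0=-L(7,1)$.
\end{itemize}
The other pairs are $(6,2)$, $(8,2)$, $(6,3)$ and $(5,5)$, for which $K$ is null-homologous. Thus $A_\ft=0$ in all five surviving cases.

No other structure is deep. Otherwise $\xi_\ft\pm1$, or $\xi_{\ft_1}$ for some $\ft_1\ne\ft$, would be deep. This would give a second correction term, equal to $u_\ft-3+1/r$ or at most $u_{\ft_1}-2$. Both numbers are $\le-1$, contrary to (b).

By Lemma \ref{cone}(3), $\widehat{HFK}(K)$ therefore has three generators over $\ft$, in gradings $1,0,-1$. Over each other $\ft_1$ it has one generator, in a grading of absolute value at most $1/3$. By Proposition \ref{detect}, $M$ is irreducible and fibers with fiber of Euler characteristic $-m$.

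Suppose that $K$ is null-homologous. Then the fiber is a once-punctured torus. If $\theta$ is the trace of the monodromy, then $|2-\theta|=q$. Also $|\theta|\le q$, because $\widehat{HFK}(K)$ has rank $q$ in grading $0$. Hence $\theta=2-q$.

For $q=2$ and $q=3$ the monodromy has order $4$ and $3$ respectively. So $M$ is Seifert fibered over the disc, with $(m_1,m_2)=(2,4)$ or $(3,3)$, and Lemma \ref{seifert} applies.

For $q=5$ the trace is $-3$, and $M$ is the sister of the figure-eight knot exterior. This hyperbolic manifold has three lens space fillings, of orders $5$, $5$ and $10$ \cite{MP}. By \cite{CGLS} there are no others, and the three slopes are pairwise at distance one. The slopes $\alpha$ and $\beta$ are the two of order $5$. So the third is $\alpha+\beta$, and $Y$ is a lens space.

It remains to treat $(p,q)=(7,3)$. Here $H_1(M)=\mathbb Z$, and the fiber has genus $2$ and connected boundary. The graded Euler characteristic of $\widehat{HFK}(K)$ is, up to sign,
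\[
\Delta_M(t)\,(t+1+t^{-1})=t^3+t-1+t^{-1}+t^{-3},
\]
so $\Delta_M=t^2-t+1-t^{-1}+t^{-2}$. Let $K_0$ be the core of the filling $Y_0=-L(7,1)$. The graded Euler characteristic of $\widehat{HFK}(K_0)$ is
\[
\Delta_M(t)\,(t^3+t^2+\dots+t^{-3})=t^5+t^3+t+1+t^{-1}+t^{-3}+t^{-5}.
\]
Lemma \ref{cone}(3) applies to $K_0$ after reversing the orientation. So $\widehat{HFK}(K_0)$ has rank $7$.

Baker \cite[Theorem 1.1]{Ba} proved that a knot of order $n$ and genus $g$ in a lens space, whose rational Seifert surfaces have connected boundary, has bridge number at most one if $n\ge4g-1$. This applies to $K_0$, with $n=7$ and $g=2$. A one-bridge knot whose Floer homology has rank equal to the order of the lens space is a simple knot \cite[Section 3]{He2}. The simple knots in $\pm L(7,1)$ have groups $\langle x,y\mid x^ky^{7-k}\rangle$, as one reads from their diagrams; see \cite{Ra}. The polynomial $\Delta_M$ shows that $\pi_1(M)$ is the group of $T_{2,5}$. Hence $M$ is Seifert fibered over the disc with $(m_1,m_2)=(2,5)$, and Lemma \ref{seifert} applies. This completes the proof of Theorem \ref{small}. \qed

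\end{document}
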